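\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\mfc}{M_{\rm FC}}
\newcommand{\mc}{M_{\rm C}}
\newcommand{\mfb}{M_{\rm FB}}
\newcommand{\mb}{M_{\rm B}}
\newcommand{\etop}[1]{\|#1\|}

\title{The Hamilton cycle theorems of Whitney and Tutte\\ fail for infinite cycle matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
By a theorem of Tutte, the cycle matroid of a finite 4-connected planar graph has a spanning circuit. We show that this does not extend to the finitely separable graphs, the class in which infinite planar duality and matroid duality agree.

For every $k$ we construct a $k$-connected finitely separable triangulation whose topological cycle matroid is not spanned even by finitely many circuits, and in which every topological spanning tree has unbounded branching. Its dual is a cubic, cyclically $k$-edge-connected planar graph that cannot be partitioned into finitely many induced trees. Thus the dual form of Whitney's Hamilton cycle theorem fails already for locally finite graphs.
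\end{abstract}

\section{Introduction}

The axioms of~\cite{Axioms} allow a matroid to have infinite circuits. Bruhn and Diestel~\cite{BD} used them to associate with every graph $G$ a cycle matroid $\mc(G)$, whose circuits come from topological circles that may pass through ends. They showed that on the countable \emph{finitely separable} graphs, those in which any two vertices can be separated by deleting finitely many edges, this matroid fits the planar duality of~\cite{duality} and satisfies Whitney's planarity criterion. They proposed to carry further finite theorems over to infinite matroids, either by adapting their proofs or by taking limits.

The best known theorems about the circuits of a planar graph concern Hamilton cycles. Whitney~\cite{Whitney} proved that every finite plane triangulation without a separating triangle has one, and Tutte~\cite{Tutte} extended this to all finite 4-connected planar graphs. In matroid terms, the cycle matroid of such a graph has a spanning circuit. A matroid of infinite rank can have a spanning circuit only if infinite circuits are allowed, so this is a natural test for the new matroids.

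Bruhn conjectured that Tutte's theorem holds for the circles of locally finite graphs; see~\cite{Survey}. Special cases were proved by Bruhn and Yu~\cite{BruhnYu} and by Cui, Wang and Yu~\cite{CWY}. However, the dual of a locally finite planar graph need not be locally finite, and the class to which the theory of~\cite{duality,BD} applies is that of the finitely separable graphs.

We shall prove that in this class the theorems of Whitney and Tutte are false, however large we make the connectivity. They remain false if we ask only for finitely many circles that together cover the vertices, or for a topological spanning tree of bounded branching. Every finite set of vertices of our graph lies on a cycle, so it is precisely the passage to the limit that fails. The dual of our graph is cubic. Hence the matroid we construct is also the bond matroid of a locally finite planar graph.

Our triangulations have vertices of infinite degree, and the proof needs them. We therefore do not settle Bruhn's conjecture itself.

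The construction uses an idea of Aharoni and Thomassen~\cite{AT}: build a graph in generations, in such a way that every finite object of a certain kind is spoilt in the last generation that it meets. They obtained highly connected graphs that are separated by each of their finite cycles. Georgakopoulos~\cite{Geo} constructed planar graphs with this property, and his is the closest earlier work. We apply the idea to finite bonds, and arrange that each of them has a side which falls into many pieces when one vertex is deleted. This controls the infinite circuits of $\mc(G)$, because all its fundamental cocircuits are finite bonds.

In Section~\ref{sec:matroids} we collect what we need from~\cite{BD}. We state our results in Section~\ref{sec:results}, construct the triangulations in Section~\ref{sec:proof}, and treat their duals in Section~\ref{sec:dual}.

\section{Cycle and bond matroids}\label{sec:matroids}

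Let $G$ be a connected graph. Its \emph{bonds} are its minimal non-empty cuts. The finite cycles of $G$ are the circuits of a matroid $\mfc(G)$, and its finite bonds are the circuits of a matroid $\mfb(G)$. A set in a matroid is \emph{spanning} if it contains a base.

Two rays belong to the same \emph{edge-end} of $G$ if no finite set of edges separates a tail of one from a tail of the other. The points of the space $\etop G$ are those of the 1-complex $G$ together with its edge-ends. To obtain a basic open set, delete from the 1-complex finitely many inner points of edges, choose a component of what remains, and add the edge-ends that have a ray in this component.

A \emph{circle} is a subspace $C$ of $\etop G$ homeomorphic to~$S^1$. If it contains one inner point of an edge then it contains them all, and we write $E(C)$ for the set of these edges. A \emph{topological spanning tree} is the closure in $\etop G$ of a subgraph of~$G$, provided that this closure contains all the vertices, is path-connected, and contains no circle.

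\begin{theorem}[\cite{BD}]\label{BDthm}
Let $G$ be a connected graph.
\begin{enumerate}[\rm (i)]
\item The circuits of the \emph{bond matroid} $\mb(G):=\mfc(G)^*$ are the bonds of~$G$.
\item The circuits of the \emph{cycle matroid} $\mc(G):=\mfb(G)^*$ are the edge sets of the circles in~$\etop G$.
\item The bases of $\mc(G)$, the minimal edge sets that meet every finite bond, are the edge sets of the topological spanning trees of~$G$.
\end{enumerate}
\end{theorem}

Now let $G$ be finitely separable. Given a vertex $v$, let $[v]$ consist of $v$ and of all the edge-ends that cannot be separated from $v$ by finitely many edges. This is a closed subset of~$\etop G$, and all its points have the same neighbourhoods. As circles are Hausdorff, a circle contains at most one point of~$[v]$. The \emph{branches} at $v$ of a topological spanning tree $T$ are the components of $T\sm[v]$.%
\footnote{If $G$ is finite, their number is the degree of $v$ in~$T$. In general, a branch may reach $[v]$ either along an edge or at an edge-end.}

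\section{Spanning circuits}\label{sec:results}

Let us call a simple graph a \emph{triangulation} if it can be drawn in the sphere so that on each side of every edge there is a face bounded by a triangle. Here is our main result.

\begin{theorem}\label{main}
For every $k\ge4$ there is a countable, finitely separable, $k$-connected triangulation $G$ with the following properties.
\begin{enumerate}[\rm (i)]
\item Every finite set of vertices lies on a finite cycle of~$G$.
\item Given finitely many circles in $\etop G$, some vertex lies in the closure of none of them.
\item No union of finitely many circuits of $\mc(G)$ is spanning. In particular, $\mc(G)$ has no spanning circuit.
\item For every $r\in\mathbb N$, every topological spanning tree of $G$ has more than $r$ branches at some vertex.
\end{enumerate}
\end{theorem}

\noindent
Statement (iv) should be compared with Barnette's theorem~\cite{Barnette} that every finite 3-connected planar graph has a spanning tree of maximum degree at most~3. We shall prove Theorem~\ref{main} in Section~\ref{sec:proof}.

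\medbreak

The dual result can be stated without any topology. Call a connected cubic graph \emph{cyclically $k$-edge-connected} if each of its bonds with fewer than $k$ edges has a side that induces a finite tree. The dual form of Whitney's theorem says that the vertex set of a finite, cubic, cyclically 4-edge-connected planar graph can be split into two sets that induce trees. The edges between the two trees form a spanning circuit of the bond matroid.

\begin{theorem}\label{dualthm}
For every $k\ge4$ there is a countable, cubic, cyclically $k$-edge-connected planar graph $H$ with the following properties.
\begin{enumerate}[\rm (i)]
\item No union of finitely many circuits of $\mb(H)$ is spanning.
\item $V(H)$ cannot be partitioned into finitely many sets that induce trees.
\end{enumerate}
\end{theorem}

\noindent
We shall deduce this from Theorem~\ref{main} in Section~\ref{sec:dual}.

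\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix $k\ge4$. We construct finite plane graphs $G_0\sub G_1\sub\dots$ in the sphere, all whose faces are bounded by cycles. Some faces of $G_n$ will be marked, and their boundary cycles will be called the \emph{holes of generation~$n$}. The unmarked faces will be bounded by triangles, and nothing more will be drawn in them. Let $G_0$ be a triangle, with one of its two faces marked.

To obtain $G_{n+1}$ from $G_n$ we fill every marked face, as follows. Let $h=b_1\dots b_\ell b_1$ be its boundary, with indices taken modulo~$\ell$, and put
\[
m:=n+6\qquad\text{and}\qquad N:=m(k+1)+k.
\]
For each $i$ we draw in this face $m+1$ cycles through $b_i$, the \emph{petals} at~$b_i$:
\begin{itemize}
\item cycles $X_{i,1},\dots,X_{i,m}$, each of length $k+1$;
\item a cycle $Q_i$ made up of two paths from $b_i$ to a new vertex~$t_i$, a path $R_i$ of length $k$ and a path $L_i$ of length~$N$.
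\end{itemize}
The petals at $b_i$ bound closed discs that meet $h$ and each other only in~$b_i$, and discs at different vertices of $h$ are disjoint. Turning around $b_i$ from the edge $b_ib_{i+1}$ to the edge $b_ib_{i-1}$, we meet $X_{i,1},\dots,X_{i,m},R_i,L_i$ in this order. Next, we draw the cycle $t_1\dots t_\ell t_1$ so that it bounds a face in the middle, and triangulate that face by chords at~$t_1$.

Outside the petals there remains one face for each~$i$. Its boundary consists of the edges $b_ib_{i+1}$ and $t_it_{i+1}$, the path
\[
L_{i+1}=u_0u_1\dots u_N\qquad(u_0=b_{i+1},\ u_N=t_{i+1}),
\]
and the walk
\[
W_i=w_0w_1\dots w_N\qquad(w_0=b_i,\ w_N=t_i)
\]
which runs around $X_{i,1},\dots,X_{i,m}$ in turn and then along~$R_i$. We triangulate this face by the \emph{ladder edges} $w_{s-1}u_s$ and $w_su_s$ for $s=1,\dots,N$. Finally, we mark the faces inside the petals. Thus the petals are the holes of generation $n+1$, and we call them the \emph{children} of~$h$.

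No parallel edges arise. Indeed, the only vertex repeated on $W_i$ is~$b_i$, and its occurrences are at least $k+1$ steps apart. Moreover, $\ell\ge3$, so different ladders join the petals at different pairs of vertices of~$h$. Since every ladder edge and every chord joins petals at distinct vertices of~$h$, the petals are induced cycles.

Let $G:=\bigcup_nG_n$. Every edge of $G_n$ lies between two unmarked faces of~$G_{n+1}$, so $G$ is a countable triangulation. Given a hole $h$, let $G_h$ consist of $h$ and everything that is eventually drawn inside its marked face. The following facts are immediate from the construction.
\begin{enumerate}[\rm (a)]
\item Distinct holes have no edge in common.
\item The union of the holes in $G_h$ is a connected spanning subgraph of~$G_h$.
\item Every vertex of $G_h$ lies in $G_{h'}$ for some child $h'$ of~$h$.
\item Every edge of $G$ at a vertex of $G_h-V(h)$ lies in~$G_h$.
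\end{enumerate}
For a vertex $b_i$ of $h$, let $U_i(h)$ be the union of the sets $V(G_{h'})$ over all the petals $h'$ of $h$ at~$b_i$. These sets partition $V(G_h)$. Only finitely many edges of $G_h$ run between them: the edges of~$h$, and the ladder edges and chords added when $h$ was filled.

\begin{lemma}\label{finsep}
$G$ is finitely separable.
\end{lemma}

\begin{proof}
Given two vertices, choose $n$ so that both lie in~$G_n$, and colour $V(G_n)$ with two colours so that they are coloured differently. For every hole $h$ of generation~$n$ and each of its vertices~$b_i$, give all of $U_i(h)$ the colour of~$b_i$. This colours~$V(G)$, and only finitely many edges join vertices of different colours.
\end{proof}

\begin{lemma}\label{conn}
$G$ is $k$-connected.
\end{lemma}

\begin{proof}
Let $S$ be a set of fewer than $k$ vertices, and choose $n$ with $S\sub V(G_{n})$. We show that $G_h-S$ is connected for every hole $h$ of generation at most $n+1$, by downward induction on the generation. For the hole of generation~0 this is the assertion of the lemma.

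If $h$ has generation $n+1$, then $G_h$ has only one vertex in~$G_{n}$, and hence at most one in~$S$. The finite plane graphs $G_h\cap G_{n'}$ with $n'>n$ are 2-connected, because all their faces are bounded by cycles. So their union $G_h$ is 2-connected, and $G_h-S$ is connected.

Now assume that $G_{h'}-S$ is connected for every child $h'$ of~$h$. Let $h'$ be a petal at~$b_i$. The walk $W_i$ contains $k$ vertices of $h'-b_i$, so the ladder edges $w_su_s$ include $k$ disjoint edges between $h'$ and~$Q_{i+1}$. One of these avoids~$S$. Thus $G_{h'}-S$ is joined to $G_{Q_{i+1}}-S$. As this holds for every $i$ and every petal at~$b_i$, including~$Q_i$, it follows from (c) that $G_h-S$ is connected.
\end{proof}

Our next lemma is the purpose of the construction. Given a finite set $F$ of edges and a vertex~$v$, let us call a set $D\sub V(G)-v$ an \emph{$(F,v)$-pocket} if every edge with exactly one endvertex in $D$ lies in $F$ or is incident with~$v$.

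\begin{lemma}\label{pockets}
Let $h$ be a hole of generation~$n$, and let $F$ be a finite cut of $G$ that contains an edge of~$G_h$. Then there are a vertex $v$ and $n+6$ disjoint $(F,v)$-pockets, all on the same side of~$F$, each of which contains $V(G_{h'})$ for some hole $h'$ in~$G_h$.
\end{lemma}

\begin{proof}
Since $G_h$ meets both sides of~$F$, some hole in $G_h$ has an edge in~$F$, by~(b). By (a) there are only finitely many such holes. Let $g$ be one of greatest generation, and let $b_ib_{i+1}$ be an edge of $g$ in~$F$. We use the notation of the construction for the filling of~$g$.

By the choice of~$g$, no hole in $G_g$ other than $g$ has an edge in~$F$. Applying (b) to the children of~$g$, we see that all of $U_i(g)$ lies on the same side of $F$ as~$b_i$, while all of $U_{i+1}(g)$ lies on the other side. Put
\[
v:=b_i\qquad\text{and}\qquad D_j:=V(G_{X_{i,j}})-v\quad\text{for }j=1,\dots,n+6.
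\]
These petals exist, since $g$ has generation at least~$n$, and the sets $D_j$ are disjoint subsets of~$U_i(g)$.

An edge with exactly one endvertex in $D_j$ either lies in $G_{X_{i,j}}$, in which case it is incident with~$v$, or it is a ladder edge from $X_{i,j}-v$ to~$L_{i+1}$. In the latter case it joins $U_i(g)$ to~$U_{i+1}(g)$, and so it lies in~$F$. Hence $D_j$ is an $(F,v)$-pocket. It contains $V(G_{h'})$ for every petal $h'$ of $X_{i,j}$ at a vertex other than~$v$.
\end{proof}

The cuts to which we apply Lemma~\ref{pockets} will be fundamental cocircuits.

\begin{lemma}\label{cocircuit}
For every base $B$ of $\mc(G)$ and every hole $h$ there is a finite bond $F$ such that $F\cap B$ consists of a single edge, and this edge lies in~$G_h$.
\end{lemma}

\begin{proof}
Pick a vertex $w$ of $G_h-V(h)$. By Lemma~\ref{finsep}, we can delete finitely many edges so that the component $A$ containing $w$ avoids~$h$. By~(d), the edges of $G$ that leave $A$ lie in~$G_h$. They form a non-empty finite cut, so by Theorem~\ref{BDthm}\,(iii) they include an edge $e\in B$. By the minimality of~$B$, some finite bond meets $B$ only in~$e$.
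\end{proof}

It remains to check that, in $\etop G$ too, a pocket can be left only through $F$ or through~$[v]$.

\begin{lemma}\label{top}
Let $D$ be an $(F,v)$-pocket. Let $Y$ be a connected subspace of $\etop G\sm[v]$ that contains no inner point of an edge in~$F$. If the closure of $Y$ meets~$D$, then it contains no vertex outside $D+v$.
\end{lemma}

\begin{proof}
Let $K$ and $K'$ be the closures in $\etop G$ of the graphs $G[D+v]$ and $G-D$. Every vertex, and every edge not in~$F$, lies in one of these two graphs. So does a tail of every ray, namely any tail that avoids $F$ and~$v$. Hence $Y\sub K\cup K'$.

We claim that
\begin{equation}\label{meet}
K\cap K'\sub[v].
\end{equation}
The two graphs have no edge in common, and the interior of an edge is open, so no inner point of an edge lies in $K\cap K'$. Let $x\notin[v]$ be a vertex or an edge-end. By Lemma~\ref{finsep} and the definition of~$[v]$, there is a finite set $F'\supseteq F$ of edges such that the component $A$ of $G-F'$ containing~$x$, or tails of its rays, avoids~$v$. As $D$ is an $(F,v)$-pocket, $V(A)$ either lies in $D$ or avoids $D+v$. Deleting the midpoints of the edges in $F'$ yields a basic open neighbourhood of $x$ that contains only vertices of $A$ and meets only edges with an endvertex in~$A$. In the first case it avoids $G-D$, and in the second it avoids $G[D+v]$. This proves~\eqref{meet}.

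Since $Y$ is connected and avoids~$[v]$, it lies in $K$ or in~$K'$, and so does its closure. By~\eqref{meet}, the set $K'$ contains no vertex of~$D$, and $K$ contains no vertex outside $D+v$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas \ref{finsep} and~\ref{conn}, our triangulation $G$ is finitely separable and $k$-connected.

(i) Let $n\ge1$. Add to $G_n$ a new vertex in every marked face, and join it to all the vertices on the boundary of that face. The resulting finite triangulation has no separating triangle. Indeed, a separating triangle in $G_n$ would also separate~$G$, and a triangle through a new vertex bounds a face because the holes are induced cycles. By Whitney's theorem, this triangulation has a Hamilton cycle.

Where this cycle passes through a new vertex, from $b_i$ to $b_j$ say, we use instead the path in $G_{n+1}$ that follows $R_i$ to~$t_i$, then the cycle $t_1\dots t_\ell t_1$ to~$t_j$, and then~$R_j$. This yields a cycle in $G$ that contains~$V(G_n)$.

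(ii) It suffices to prove the following, and to apply it to the given circles one after the other:
\begin{equation}\label{miss}
\begin{minipage}[c]{0.8\textwidth}\em
For every circle $C$ and every hole $h$ there is a hole $h'$ in $G_h$ such that the closure of $C$ contains no vertex of~$G_{h'}$.
\end{minipage}
\end{equation}
By Theorem~\ref{BDthm}\,(ii), the set $E(C)$ is a circuit of~$\mc(G)$. Pick $f\in E(C)$, and extend $E(C)-f$ to a base~$B$. Let $F$ be the bond that Lemma~\ref{cocircuit} provides for $B$ and~$h$. Then $|F\cap E(C)|\le2$. Lemma~\ref{pockets} gives us a vertex $v$ and six disjoint $(F,v)$-pockets on one side of~$F$.

Delete from $C$ the interiors of the edges in $F\cap E(C)$, and its point in $[v]$ if it has one. What remains has at most three components. By Lemma~\ref{top}, the closure of each of them meets at most one of our pockets. The closure of each deleted edge also meets at most one pocket: the only vertices it contains are its endvertices, and these lie on different sides of~$F$. The closed set $[v]$ meets no pocket. So the closure of $C$ meets at most five of the six pockets, and the sixth contains the vertex set of the required graph~$G_{h'}$. This proves~\eqref{miss}.

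(iii) Let $B$ be a base of~$\mc(G)$. A basic open neighbourhood of a vertex contains inner points of all the edges of some non-empty finite cut, and hence of an edge in~$B$. So if $B\sub E(C_1)\cup\dots\cup E(C_r)$ for circles $C_1,\dots,C_r$, then every vertex lies in the closure of one of these circles. This contradicts~(ii).

(iv) Let $T$ be a topological spanning tree, and let $B$ be its edge set, a base of~$\mc(G)$. Choose a hole $h$ of generation~$r$. Lemma~\ref{cocircuit} provides a finite bond $F$ with $F\cap B=\{e\}$ and $e\in E(G_h)$. By Lemma~\ref{pockets}, there are a vertex $v$ and $r+6$ disjoint non-empty $(F,v)$-pockets on one side of~$F$. At most one of them contains an endvertex of~$e$, and the others are $(F-e,v)$-pockets.

Now $T$ contains every vertex, but no inner point of an edge in $F-e$. By Lemma~\ref{top}, no component of $T\sm[v]$ meets two of these $(F-e,v)$-pockets. So $T$ has at least $r+5$ branches at~$v$.
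\end{proof}

\section{The dual graph}\label{sec:dual}

Let $G$ be the triangulation constructed in Section~\ref{sec:proof}. Let $H$ have the triangular faces of $G$ as its vertices and $E(G)$ as its edge set, each edge joining the two faces between which it lies. Then $H$ is countable and cubic. We draw it in the usual way, so that each of its edges crosses the corresponding edge of $G$ once and avoids $G$ otherwise.

The triangles created when a hole is filled induce a connected subgraph of~$H$, and one of them is adjacent to a triangle created earlier. So $H$ is connected.

\begin{lemma}\label{isdual}
The finite cycles of $H$ are the finite bonds of~$G$. Hence $\mb(H)=\mc(G)$.
\end{lemma}

\begin{proof}
By the Jordan curve theorem, the edges of a finite cycle of $H$ form a cut of~$G$. Conversely, a finite cut of $G$ has no or two edges in every triangle, and so it is a disjoint union of finite cycles of~$H$. Thus the minimal non-empty finite cuts of $G$ are the finite cycles of~$H$. This says that $\mfb(G)=\mfc(H)$, and the second assertion follows by taking duals.
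\end{proof}

\begin{proof}[Proof of Theorem~\ref{dualthm}]
Let us show first that $H$ is cyclically $k$-edge-connected. Let $Z$ be a bond of $H$ with fewer than $k$ edges. It meets every finite cycle of~$H$, and hence every finite cut of~$G$, in an even number of edges. By Lemma~\ref{finsep}, each vertex of $G$ incident with $Z$ is separated from all the other such vertices by a finite cut. So $Z$ has even degree at every vertex of~$G$, and thus contains a cycle of~$G$. By the Jordan curve theorem, the edges of this cycle form a cut of~$H$, so they are all of~$Z$.

As $G$ is $k$-connected, one of the two discs bounded by the cycle $Z$ has no vertex of $G$ in its interior. This disc is a polygon triangulated by chords. Its triangles form one side of the bond~$Z$, and they induce a finite tree in~$H$.

Assertion (i) follows from Lemma~\ref{isdual} and Theorem~\ref{main}\,(iii).

For (ii), suppose that $V(H)$ is partitioned into sets $V_1,\dots,V_r$ that induce trees, and let $S$ be the set of edges between distinct parts. The forest $H-S$ extends to a spanning tree of~$H$. The edges outside this tree form a base of $\mb(H)$ contained in~$S$, so $S$ is spanning. On the other hand, each graph $H-V_i$ has fewer than $r$ components, and the edges between $V_i$ and any one of them form a bond of~$H$. So $S$ is a union of finitely many circuits of~$\mb(H)$, contrary to~(i).
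\end{proof}

A locally finite planar graph has two matroids whose cocircuits are all finite, its bond matroid and its cycle matroid. Theorem~\ref{dualthm} shows that the theorems of Whitney and Tutte fail for the first of these. Bruhn's conjecture concerns the second, and there our method does not apply. The proof of Lemma~\ref{pockets} relies on the fact that a vertex lies on holes of all later generations, so that no finite cut can detach it from its petals without cutting a later hole. This is impossible at a vertex of finite degree. We do not know whether a few vertices of infinite degree can already cause the failure:

\begin{problem}
Is there a $4$-connected, finitely separable planar graph with only finitely many vertices of infinite degree whose cycle matroid has no spanning circuit?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AT} R.~Aharoni and C.~Thomassen, \emph{Infinite, highly connected digraphs with no two arc-disjoint spanning trees}, J.~Graph Theory \textbf{13} (1989), 71--74.

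\bibitem{Barnette} D.~Barnette, \emph{Trees in polyhedral graphs}, Canad.\ J.~Math.\ \textbf{18} (1966), 731--736.

\bibitem{duality} H.~Bruhn and R.~Diestel, \emph{Duality in infinite graphs}, Combin.\ Probab.\ Comput.\ \textbf{15} (2006), 75--90.

\bibitem{BD} H.~Bruhn and R.~Diestel, \emph{Infinite matroids in graphs}, Discrete Math.\ \textbf{311} (2011), 1461--1471.

\bibitem{Axioms} H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan, \emph{Axioms for infinite matroids}, Adv.\ Math.\ \textbf{239} (2013), 18--46.

\bibitem{BruhnYu} H.~Bruhn and X.~Yu, \emph{Hamilton cycles in planar locally finite graphs}, SIAM J.~Discrete Math.\ \textbf{22} (2008), 1381--1392.

\bibitem{CWY} Q.~Cui, J.~Wang and X.~Yu, \emph{Hamilton circles in infinite planar graphs}, J.~Combin.\ Theory Ser.~B \textbf{99} (2009), 110--138.

\bibitem{Survey} R.~Diestel, \emph{Locally finite graphs with ends: a topological approach}, arXiv:0912.4213.

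\bibitem{Geo} A.~Georgakopoulos, \emph{Infinite highly connected planar graphs of large girth}, Abh.\ Math.\ Sem.\ Univ.\ Hamburg \textbf{76} (2006), 235--245.

\bibitem{Tutte} W.T.~Tutte, \emph{A theorem on planar graphs}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{82} (1956), 99--116.

\bibitem{Whitney} H.~Whitney, \emph{A theorem on graphs}, Ann.\ of Math.\ \textbf{32} (1931), 378--390.

\end{thebibliography}

\end{document}
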